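\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincoro}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\po}{\mathfrak{po}}
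\newcommand{\sK}{\mathsf{K}}
\newcommand{\Winf}{\mathcal{W}_{1+\infty}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\title[The Doubled CoHA of Affine Quivers]{The Doubled CoHA of Affine Quivers and a Frobenius Map for Affine Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebra generated by two opposite copies of the equivariant cohomological Hall algebra (CoHA) of an affine quiver with at least three vertices, without inverting the equivariant parameters. It has a PBW basis, and it is characterized among integral forms of the affine Yangian by its classical limit. For cyclic quivers this proves Jindal's conjecture that the doubled CoHA is the algebra of Gaiotto--Rap\v{c}\'ak--Zhou. When one of the two equivariant parameters vanishes, we show that this algebra behaves like Lusztig's quantum group at a root of unity. It has a Frobenius map onto the enveloping algebra of $\Winf$, which comes from a Poisson isomorphism between the centre of the affine Yangian and functions on pseudo-differential opers. Finally, we prove a Steinberg tensor product theorem, and classify the simple highest weight modules with finite-dimensional weight spaces.
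\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a quiver $Q$ with preprojective algebra $\Pi_Q$, Schiffmann--Vasserot \cite{SV13} and Yang--Zhao \cite{YZ18} attach the cohomological Hall algebra
\[ \A=\bigoplus_{\mathbf d} \mathrm{H}^{\mathrm{BM},T}(\mathfrak{M}_{\mathbf d}(\Pi_Q),\C). \]
It is an algebra over the ring $R$ of equivariant parameters, and it is one half of the Maulik--Okounkov Yangian \cite{BD23,SV23}. When $Q$ is affine, $\A$ contains the positive half of the affine Yangian $Y$. The two agree over $\Frac R$, but not over $R$. This paper describes the algebra obtained by doubling $\A$ over $R$, and its representations at the non-zero parameters where it differs from $Y$. We are motivated by two questions.

\subsection{Doubles of cohomological Hall algebras}
For cyclic quivers, where $R=\C[t_1,t_2]$, Jindal \cite{Jin24} showed that $\A$ is obtained from the positive half of Guay's Yangian \cite{Gua07} by dividing one sequence of elements by $t_1t_2$. Making this division in both halves gives his \emph{CoHA affine Yangian}. He conjectured that it is the algebra $\mathsf Y^{(n)}$ which Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ23} glue from two copies of the algebra of M2 branes in twisted M-theory. As he observed, this would account for Costello's expectation \cite{Cos17} that the CoHA embeds in the M2 brane algebra.

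The obstacle is that commutators between the new elements of the two halves could have poles of growing order along $t_1t_2=0$. So it is not even clear that the double is a free $R$-module.

\subsection{Integral forms of quantum groups}
The second question is what the extra classes in $\A$ mean in representation theory. A quantum group has two standard integral forms, which differ at roots of unity. There the De Concini--Kac form has a central subalgebra of functions on the dual Poisson--Lie group \cite{DKP92}. Lusztig's form has a Frobenius map onto an enveloping algebra, and its simple modules obey Steinberg's tensor product theorem \cite{Lus89,Lus90}.

We show that Guay's Yangian and the doubled CoHA are related in the same way, with the line $t_1=0$ in place of a root of unity. The enveloping algebra is that of $\Winf$, and the Poisson--Lie group is the group of pseudo-differential symbols of Khesin and Zakharevich \cite{KZ95}.

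\section{Results}

Throughout, $Q$ is an affine quiver with at least three vertices. We write $I$ for its set of vertices, $0$ for an extending vertex, $\delta=\sum\delta_i\alpha_i$ for the minimal imaginary root, $\Gamma\subset \mathrm{SL}_2$ for the McKay group and $\g_0$ for the simple Lie algebra of $I\setminus\{0\}$. In type $A$ we take $I=\Z/n$ with arrows $i\to i+1$, and $R=\C[t_1,t_2]$. In types $D$ and $E$ we take $R=\C[t_1,t_2]/(t_1-t_2)$. The torus $T$ scales the arrows with weight $t_1$ and their opposites with weight $t_2$. Put
\[ \hbar=t_1+t_2,\qquad \sigma=t_1t_2,\qquad \m=(t_1,t_2). \]

\subsection{Hamiltonian and current Lie algebras}\label{s:lie}
Let $\cO=\C[z^{\pm1},v]$, with Poisson bracket $\{z,v\}=z$. Write $\po$ for the resulting Lie algebra and $\xi_f=\{f,-\}$. Let $\fs=\g_0\otimes\cO$ and $\fz=\Omega^1_{\cO}/d\cO$. Define $\pi\colon\fz\to\cO$ by
\[ |\Gamma|\,d\omega=\pi(\omega)\,\tfrac{dz}{z}\wedge dv . \]
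It is surjective, with kernel $\C\,dz/z$. Vector fields act on $\fz$ by Lie derivative, and the bracket
\[ [\omega,\omega']=\xi_{\pi(\omega)}\cdot\omega'=|\Gamma|^{-1}\pi(\omega)\,d\pi(\omega') \]
makes $\fz$ into a central extension $\widehat\po$ of $\po$. We set $\g=\widehat\po\ltimes\fs$. These Lie algebras are graded by the affine root lattice, with $z$ of weight $\delta$.

\subsection{The doubled CoHA}
Let $Y$ be the affine Yangian of $Q$ over $R$, with generators $e_{i,r},f_{i,r},h_{i,r}$ and with the anti-involution $\theta$ exchanging $e_{i,r}$ and $f_{i,r}$ (Definition \ref{d:yangian}). We view $\A$ inside $Y\otimes\Frac R$ (Theorem \ref{t:coha}).

\begin{defn}[Doubled CoHA]
Let $\bY\subset Y\otimes\Frac R$ be the $R$-subalgebra generated by $\A$ and $\theta(\A)$.
\end{defn}

For cyclic quivers this is Jindal's CoHA affine Yangian.\footnote{In \cite{Jin24} the new generators are adjoined by relations of the form $\sigma\mathfrak K=y$. Such a presentation has to be read modulo $R$-torsion, as is done there for the positive half. The negative half is the opposite algebra, as in the last section there.} Put $H_i(u)=1+\hbar\sum_r h_{i,r}u^{-r-1}$, and define elements $k_{0,r}\in\sigma^{-1}Y$ by
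\begin{equation}\label{e:k0}
\Psi(u)=\prod_i H_i(u)^{\delta_i},\qquad k_0(u)=\sum_{r\ge0}k_{0,r}u^{-r-1}=\frac{1}{\sigma\hbar}\log\Psi(u).
\end{equation}
The element $\bc=k_{0,0}=\sigma^{-1}\sum\delta_ih_{i,0}$ is central.

\begin{mainthm}[Section \ref{s:pbw}]\label{A}
The algebra $\bY$ lies in $Y[\sigma^{-1}]$ and contains the polynomial algebra $\bY^0=R[\,h_{i,r},k_{0,r}\mid i\ne0,\ r\ge0\,]$. Multiplication gives an isomorphism of free $R$-modules
\[ \theta(\A)\otimes_R\bY^0\otimes_R\A\simeq\bY, \]
and there is an isomorphism of algebras $\bY/\m\bY\simeq\bU(\g)$.
\end{mainthm}

In particular the non-equivariant CoHA is the enveloping algebra of the positive part of $\g$. In type $A$ this consequence is the first main theorem of \cite{Jin24}.

\subsection{Uniqueness and twisted M-theory}
The classical limit determines the integral form.

\begin{mainthm}[Section \ref{s:grz}]\label{B}
Let $Y'\subset Y[\sigma^{-1}]$ be a weight-graded subalgebra which contains $Y$ and $\bc$ and is free over $R[\bc]$. Suppose that there is a weight-graded isomorphism $Y'/(\m,\bc)\simeq\bU(\po\ltimes\fs)$ whose restriction to $Y$ is the classical limit map $Y\to\bU(\fs)$. Then $Y'=\bY$.
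\end{mainthm}

\begin{maincoro}[Jindal's conjecture]\label{C}
For the cyclic quiver with $n\ge3$ vertices, $\bY\simeq\mathsf Y^{(n)}$.
\end{maincoro}

\subsection{Opers and the Frobenius map}\label{s:opers}
Now let $Q$ be cyclic. By rescaling and by the reflection $i\mapsto -i$, every non-zero parameter with $\sigma=0$ is equivalent to $(t_1,t_2)=(0,1)$. We call this the \emph{critical level}, and write $Y_\crit$ and $\bY_\crit$ for the specializations. The image $\fu$ of $Y_\crit\to\bY_\crit$ is the \emph{small Yangian}. The centre $Z$ of $Y_\crit$ has the Poisson bracket $\{a,b\}=[\tilde a,\tilde b]/(nt_1)$ modulo $t_1$, where $\tilde a,\tilde b$ are lifts to $Y/(t_2-1)$.

Let $D=z\partial_z$, so that $Dz=z(D+1)$. For a symbol $X\in\C[z^{\pm1}]((D^{-1}))$, let $X_{\ge0}$ be its differential part, and let $\Tr X$ be its coefficient of $z^0D^{-1}$. The Lie algebra $\Winf$ is the central extension of the differential operators on $\C^*$ by the cocycle $\Tr(X[\log D,X'])$.

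\begin{defn}[Pseudo-differential opers]
Let $\Op$ be the set of symbols $L=D^\lambda(1+\sum_{k\ge1}q_k(z)D^{-k})$ with $\lambda\in\C$ and $q_k\in\C[z^{\pm1}]$. Solving order by order, each factors uniquely as $L=L^-L^0L^+$, where $L^0=L^0(D)$ does not involve $z$, and $L^+-1$ (respectively $L^--1$) has negative order and involves only positive (respectively negative) powers of $z$. Let $\cO(\Op)$ be the polynomial algebra generated by $\lambda$ and the coefficients of the three factors.
\end{defn}

The space $\Op$ carries the Adler--Gelfand--Dickey Poisson bracket \cite{KZ95}
\begin{equation}\label{e:agd}
\{F,G\}=\Tr\big((L\,dF)_{\ge0}\,L\,dG-(dF\,L)_{\ge0}\,dG\,L\big),
\end{equation}
where $\dot F=\Tr(dF\,\dot L)$ for variations which fix $\lambda$.\footnote{In \cite{KZ95} the symbols start with $\partial_z^\lambda$. Left multiplication by $z^\lambda$ turns them into ours and preserves \eqref{e:agd}.}

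\begin{mainthm}[Sections \ref{s:ff} and \ref{s:frob}]\label{D}
Let $Q$ be cyclic.
\begin{enumerate}
\item There is an isomorphism of Poisson algebras $Z\simeq\cO(\Op)$ which sends $\Psi(u)$ to $L^0(u)/L^0(u+1)$. The small Yangian is the fibre of $Y_\crit$ over the oper $L=1$.
\item There is a surjective algebra homomorphism $\mathrm{Fr}\colon\bY_\crit\to\bU(\Winf)$ whose kernel is generated by the $e_{i,r}$ and $f_{i,r}$. It lifts to an algebra homomorphism
\[ \rho\colon\bY_\crit\to\bY_\crit\otimes\bU(\Winf) \]
with $\rho(y)=y\otimes1$ for $y\in\fu$.
\end{enumerate}
\end{mainthm}

Part (1) is a Yangian counterpart of the Feigin--Frenkel isomorphism \cite{FF92}.

\subsection{Steinberg's tensor product theorem}
Call a series \emph{monic of order $\lambda\in\C$} if it lies in $u^\lambda(1+u^{-1}\C[[u^{-1}]])$. By Theorem \ref{A}, highest weights of $\bY_\crit$ correspond bijectively to tuples $P=(P_i)_{i\in\Z/n}$ of monic series of a common order, through
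\begin{equation}\label{e:hw}
H_i(u)\mapsto P_{i+1}(u)/P_i(u),\qquad k_0(u)\mapsto-\sum_iP_i'(u)/P_i(u).
\end{equation}
Let $V(P)$ be the simple module of highest weight $P$. The elements $\mathrm{Fr}(k_{0,r})$ form a basis of the Cartan subalgebra of $\Winf$. For a monic series $q$, let $V_{\mathcal W}(q)$ be the simple $\Winf$-module of highest weight $\mathrm{Fr}(k_0(u))\mapsto-nq'/q$.

We call $P$ \emph{restricted} if the $P_i$ are polynomials with no root common to all of them. A highest weight with rational ratios $P_{i+1}/P_i$ is uniquely the product of a monic series and a restricted weight.

\begin{mainthm}[Section \ref{s:steinberg}]\label{E}
Let $P$ be restricted. Then $V(P)$ is simple over $\fu$, and for every monic series $q$,
\[ V(qP)\simeq V(P)\otimes V_{\mathcal W}(q), \]
where $\bY_\crit$ acts on the right side through $\rho$. The simple highest weight $\bY_\crit$-modules with finite-dimensional weight spaces are exactly these modules with $V_{\mathcal W}(q)$ quasifinite.
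\end{mainthm}

The quasifinite modules, meaning those with finite-dimensional graded pieces, were classified by Kac and Radul \cite{KR93}. We do not compute the characters of the restricted modules.

\subsubsection*{Proof Strategy}
The starting point is that the lowest class $K\in\A_\delta$ normalizes $Y$, although it does not belong to $Y$. Hence all iterated commutators of $K$, $\theta(K)$ and the $k_{0,r}$ have only simple poles along $\sigma=0$. They act on the classical limit of $Y$ by Hamiltonian vector fields, and this gives Theorems \ref{A} and \ref{B}. Their residues generate $Z$. For cyclic quivers, Theorems \ref{D} and \ref{E} then reduce to two computations in weight $\delta$, both made with one residue formula.

\subsection{Earlier work}
The nilpotent CoHA of an affine quiver is identified with a half of $Y$ in \cite{DPSSV26}, and generators of the full CoHA of any quiver are given in \cite{JN26}. For the Jordan quiver, the degeneration of the double to $\bU(\Winf)$ is in \cite{SV13}. Guay and Yang \cite[Theorem 6.1]{GY17} found infinitely many central elements in the deformed double current algebra at the critical parameters. For the M2 brane subalgebra of $\mathsf Y^{(n)}$, a quotient like $\mathrm{Fr}$ can be read off from the relations in \cite[\S2]{GRZ23}. The Khesin--Zakharevich group was quantized as a vertex algebra in \cite{LM19}.

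Three of our tools are borrowed. Gauss coordinates are used to compare Yangians with Poisson--Lie groups in \cite{KWWY14}. Residue formulas such as Lemma \ref{l:res} go back to \cite{Enr00}. The passage from Proposition \ref{p:null} to Theorem \ref{E} follows Lusztig \cite{Lus89}.

\subsection{Notations}
\begin{itemize}
\item \emph{Weight} refers to the root lattice. \emph{Degree} is half the cohomological degree, so $\deg t_i=\deg v=1$.
\item $\fh\subset\g_0$ is the Cartan subalgebra and $(c_{ij})$ is the affine Cartan matrix.
\item $\Res$ is the coefficient of $x^{-1}$ in a Laurent series in $x^{-1}$.
\end{itemize}

\section{Affine Yangians and Cohomological Hall Algebras}

\subsection{Affine Yangians}
Put $p_{ii}=-\hbar$. For an arrow $i\to j$ put $p_{ij}=t_2$ and $p_{ji}=t_1$. The other $p_{ij}$ are zero.

\begin{defn}[Affine Yangian]\label{d:yangian}
The $R$-algebra $Y$ has generators $e_{i,r},f_{i,r},h_{i,r}$ of degree $r$, for $i\in I$ and $r\ge0$. The relations are
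\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},e_{j,s}]=c_{ij}e_{j,s},\\
[X_{i,r+1},e_{j,s}]-[X_{i,r},e_{j,s+1}]=-p_{ij}X_{i,r}e_{j,s}-p_{ji}e_{j,s}X_{i,r}\qquad(X=e,h),\\
\Sym_{r_1,\dots,r_{1-c_{ij}}}\ \ad e_{i,r_1}\cdots\ad e_{i,r_{1-c_{ij}}}(e_{j,s})=0\qquad(i\ne j),
\end{gather*}
together with their images under the anti-involution $\theta$ which exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $h_{i,r}$. The counit $\epsilon\colon Y\to R$ kills the generators.
\end{defn}

For $g=\sum g_rx^r$ write $e_i[g]=\sum g_re_{i,r}$, and similarly $f_i[g]$. In series form the relations say that
\begin{equation}\label{e:conj}
H_i(u)\,e_j[g]\,H_i(u)^{-1}=e_j[\varphi_{ij}(u-x)g],\qquad \varphi_{ij}(s)=\frac{s-p_{ji}}{s+p_{ij}},
\end{equation}
and the same holds for $f_j$ with $\varphi_{ij}^{-1}$. In particular $\tilde h_i=h_{i,1}-\frac\hbar2h_{i,0}^2$ satisfies
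\begin{equation}\label{e:htilde}
[\tilde h_i,e_j[g]]=c_{ij}\,e_j\big[(x+\tfrac12(p_{ji}-p_{ij}))g\big].
\end{equation}
So $Y$ is generated by the $e_{i,0}$, $f_{i,0}$ and $\tilde h_i$.

Let $\ft=\fs\oplus\fz$ be the universal central extension of $\fs$, with bracket $[Xf,X'g]=[X,X']fg+(X,X')\,g\,df$. Its degree zero part is the affine Lie algebra $\hat\g_0$. Let $\ft^\pm$ and $\hat{\mathfrak n}^\pm$ be the parts of $\ft$ and $\hat\g_0$ of positive and negative weight. Let $Y^+,Y^0,Y^-$ be the subalgebras of $Y$ generated by the $e_{i,r}$, the $h_{i,r}$ and the $f_{i,r}$.

\begin{thm}[\cite{Gua07,GRW19,YZ20,DPSSV26}]\label{t:guay}
The algebra $Y$ is free over $R$, and $Y=Y^-\otimes_RY^0\otimes_RY^+$. Sending $e_{i,r},f_{i,r}$ to $v^r$ times the Chevalley generators gives isomorphisms $Y/\m Y\simeq\bU(\ft)$ and $Y^\pm/\m Y^\pm\simeq\bU(\ft^\pm)$.
\end{thm}

By the graded Nakayama lemma, ordered monomials in homogeneous lifts of a basis of $\ft$ form an $R$-basis of $Y$. For a commutative $R$-algebra $R'$, we filter $Y\otimes_RR'$ by the degree of these monomials. The associated graded algebra is $\bU(\ft)\otimes_\C R'$.

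\subsection{Cohomological Hall algebras}
We use the sign-twisted product on $\A$, as in \cite{Jin24}. Let $\A^{\mathrm{nil}}$ be the CoHA of nilpotent $\Pi_Q$-modules and let $\mathcal V_i$ be the tautological bundles. Cap product with $c_1(\mathcal V_i)$ is a derivation of both algebras.

\begin{thm}\label{t:coha}
\begin{enumerate}
\item \textup{(\cite{SV20,Jin24,DPSSV26})} The assignment $e_{i,r}\mapsto c_1(\mathcal V_i)^r\cap[\mathfrak M_{\alpha_i}]$ is an isomorphism $Y^+\simeq\A^{\mathrm{nil}}$. Pushforward is an injective algebra homomorphism $\A^{\mathrm{nil}}\to\A$, and it is an isomorphism over $\Frac R$.
\item \textup{(\cite{DM20,Dav23})} There is a Lie subalgebra $\g^{\mathrm{BPS}}\subset\A$ such that $\A\simeq\Sym_R(\g^{\mathrm{BPS}}[u])$ as graded $R$-modules, where $\deg u=1$. It has an $R$-basis with one element of degree $0$ for each positive real root, and with $\dim\fh$ elements of degree $0$ and one of degree $-1$ for each positive imaginary root.
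\end{enumerate}
\end{thm}

The count in (2) is the Kac polynomial of $Q$. From now on we regard $Y^+\subset\A\subset Y^+\otimes\Frac R$.

\subsection{Invariants}

\begin{lemma}\label{l:inv}
\begin{enumerate}
\item Let a Lie algebra act on a vector space $M$, and let $p\in\Sym M$ be invariant. The smallest subspace $M_p\subset M$ with $p\in\Sym M_p$ is a finite-dimensional submodule.
\item The centre of $\bU(\ft)$ is $\Sym\fz$, and that of $\bU(\fs)$ is $\C$. The centralizer of $\fs$ in $\bU(\po\ltimes\fs)$ has weight zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p\in\Sym^dM$. Then $M_p$ is the image of the contraction $(M^*)^{\otimes(d-1)}\to M$ with $p$, which is equivariant. This gives (1).

By symmetrization, (1) applies to enveloping algebras. The ideals of $\fs$ are the $\g_0\otimes J$ for ideals $J\subset\cO$, so the only finite-dimensional one is zero. This gives the two centres. If $M'\subset\po\ltimes\fs$ is a finite-dimensional $\fs$-submodule, then $[\fs,M']\subset M'\cap\fs=0$. This forces $M'$ to consist of constant Hamiltonians.
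\end{proof}

\section{Hamiltonian Elements}

Define
\[ \fL=\{k\in\sigma^{-1}Y\mid [k,Y]\subset Y,\ \epsilon(k)\in R\}. \]
For $k,k'\in\fL$ we have $\sigma[k,k']=[k,\sigma k']\in Y$. So $\fL$ is a Lie algebra over $R$, with $Y$ as an ideal. For $k\in\fL$, let $\omega(k)\in\bU(\ft)$ be the reduction of $\sigma k$ modulo $\m$, and let $\partial_k$ be the derivation of $\bU(\ft)$ induced by $\ad k$. Then $\omega(k)$ is central, and
\begin{equation}\label{e:omega}
\omega([k,k'])=\partial_k\,\omega(k')=-\partial_{k'}\,\omega(k).
\end{equation}

\begin{defn}
An element $k\in\fL$ is \emph{Hamiltonian} if $\epsilon(k)=0$, $\omega(k)\in\fz$, and $\partial_k=\xi_{\pi\omega(k)}+\ad X$ for some $X\in\fs$. Its \emph{symbol} is $(\omega(k),X)\in\g$.
\end{defn}

By \eqref{e:omega}, Hamiltonian elements form a Lie algebra, and the symbol is a Lie algebra homomorphism to $\g$. The generators of $Y$ are Hamiltonian, with $\omega=0$.

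\subsection{Cartan elements}

\begin{prop}\label{p:cartan}
The elements $k_{0,r}$ are Hamiltonian, and $\omega(k_{0,r})=v^r\,dz/z$. The derivation $\ad k_{0,3}$ preserves $\A$.
\end{prop}

\begin{proof}
The coefficients of $\hbar^{-1}\log\Psi(u)$ lie in $Y^0$, and they reduce to $\sum_i\delta_ih_{i,r}=v^rdz/z$. Since $\sum_i c_{ij}\delta_i=0$, we have $\prod_i\varphi_{ij}^{\delta_i}=\varphi^{\delta_j}$, where
\[ \varphi(s)=\frac{(s+\hbar)(s-t_1)(s-t_2)}{(s-\hbar)(s+t_1)(s+t_2)}=1+\frac{2\sigma\hbar}{(s-\hbar)(s+t_1)(s+t_2)}. \]
So \eqref{e:conj} gives
\begin{equation}\label{e:kappa}
[k_0(u),e_j[g]]=\delta_j\,e_j[\kappa(u-x)g],\qquad \kappa(s)=\frac{\log\varphi(s)}{\sigma\hbar}\in2s^{-3}+s^{-5}R[[s^{-1}]],
\end{equation}
and the same for $f_j$ with the opposite sign. Hence $k_{0,r}\in\fL$.

Modulo $\m$, the derivation $\ad k_{0,r}$ multiplies $e_{j,s}$ and $f_{j,s}$ by $\pm\delta_j\,r(r-1)v^{r-2}$. Take $h\in\fh$ with $\alpha_j(h)=\delta_j$ for $j\neq0$. Because $\sum\delta_j^2=|\Gamma|$, this derivation is $r(r-1)\big(|\Gamma|\,v^{r-2}z\partial_z+\ad(hv^{r-2})\big)$. Its first term is $\xi_f$ for $f=-|\Gamma|\,rv^{r-1}=\pi(v^rdz/z)$, as required. Finally, by \eqref{e:kappa}, $\ad k_{0,3}$ acts on $Y^+\otimes\Frac R$ as $6\sum_j\delta_jc_1(\mathcal V_j)$.
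\end{proof}

\subsection{The class of free orbits}
The algebra $\Pi_Q$ is Morita equivalent to $\C[\C^2]\rtimes\Gamma$ \cite{CBH98}. Under this equivalence a module of dimension $\delta$ is either nilpotent or the structure sheaf of a free orbit. So the complement of the nilpotent locus in $\mathfrak M_\delta(\Pi_Q)$ is
\[ \mathfrak U=[(\C^2\setminus0)/\Gamma]\times\mathrm B\C^*,\qquad \mathrm H^*_T(\mathfrak U)=R[u]/(\sigma), \]
and $c_1(\mathcal V_j)$ restricts to $\delta_ju$. By the long exact sequence in Borel--Moore homology and Theorem \ref{t:coha}(1), a class in $\A_\delta$ lies in $Y^+$ exactly when it restricts to zero on $\mathfrak U$.

Let $K\in\A_\delta$ be the fundamental class of the closure of $\mathfrak U$. It restricts to $1\in R[u]/(\sigma)$. As $\mathfrak U$ has dimension $1$ and virtual dimension $0$, the class $K$ has degree $-1$. By Theorem \ref{t:coha}(2), it spans the lowest degree part of $\A_\delta$ and lies in $\g^{\mathrm{BPS}}$.

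\begin{prop}\label{p:K}
The elements $K$ and $\theta(K)$ are Hamiltonian. The functions $\pi\omega(K)$ and $\pi\omega(\theta K)$ are non-zero multiples of $z$ and $z^{-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: $K\in\fL$.} Restriction to $\mathfrak U$ shows that $\sigma K\in Y^+$. The bracket $[K,e_{i,0}]$ has degree $-1$ and lies in a real root space of $\g^{\mathrm{BPS}}$, so it vanishes. The derivation $\ad f_{i,0}$ is locally nilpotent. Indeed, this is clear on the $e_{j,0}$ and $f_{j,0}$, and on $\tilde h_j$ it follows from \eqref{e:htilde} and $[f_{i,0},f_{i,1}]=\hbar f_{i,0}^2$. As $[h_{i,0},K]=0$, the representation theory of $\mathfrak{sl}_2$ gives $[K,f_{i,0}]=0$.

The constants in \eqref{e:htilde} cancel in weight $\delta$, so
\begin{equation}\label{e:hK}
[\tilde h_i,K]=\sum_jc_{ij}\,c_1(\mathcal V_j)\cap K.
\end{equation}
This restricts to $\sum_jc_{ij}\delta_ju=0$, and therefore lies in $Y^+$. We have checked $[K,y]\in Y$ on generators of $Y$.

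\emph{Step 2: $\omega(K)$.} This is a central element of $\bU(\ft)$ which lies in $\bU(\ft^+)$ and has weight $\delta$ and degree $1$. By Lemma \ref{l:inv} it is a multiple of $z\,dv$, so $\pi\omega(K)=\mu z$ with $\mu\in\C$.

Suppose that $\mu=0$. Then $\sigma K=t_1y_1+t_2y_2$ with $y_1,y_2\in Y^+_\delta$ of degree $0$, and in types $D,E$ we may take $y_2=0$. Since $\A$ is free, $y_1\in t_2\A$ and $y_2\in t_1\A$. So $y_1\in\C t_2K$ and $y_2\in\C t_1K$. But $t_1K$ and $t_2K$ do not vanish on $\mathfrak U$. Thus $y_1=y_2=0$, which is absurd.

\emph{Step 3: $\partial_K$.} This derivation kills $\hat\g_0$. For $h\in\fh$, the element $p=\partial_K(hv)$ lies in $\bU(\hat{\mathfrak n}^+)_\delta$ by \eqref{e:hK}. For $h'\in\fh$, the element $[h'z,p]=\partial_K[h'z,hv]$ is central in $\bU(\ft)$ and lies in $\bU(\hat{\mathfrak n}^+)_{2\delta}$, so it vanishes. A finite-dimensional subspace of $\hat{\mathfrak n}^+$ stable under $\fh z$ lies in $z\fh[z]$. By Lemma \ref{l:inv}(1), $p\in\bU(z\fh[z])_\delta=\fh z$.

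Since $\partial_K$ commutes with $\g_0$, Schur's lemma gives $\partial_K(Xv)=\mu' Xz$ for $X\in\g_0$ and some $\mu'\in\C$. The subspaces $\hat\g_0$ and $\g_0v$ generate $\ft$, so $\partial_K=\mu'z\partial_v=\mu'\xi_z$.

\emph{Step 4: $\mu=\mu'$.} Apply $\pi$ to \eqref{e:omega} for the pair $K,k_{0,2}$. By Proposition \ref{p:cartan} we get $\mu'\{z,v\}=-\mu\{v,z\}$, so $\mu'=\mu$.

Applying $\theta$ gives Steps 1--3 for $\theta(K)$, with $z^{-1}$ in place of $z$. Step 4 is unchanged.
\end{proof}

For $m\ge1$ and $r\ge0$ define homogeneous Hamiltonian elements
\[ k_{1,r}=(\ad k_{0,3})^rK,\qquad k_{m+1,r}=[K,k_{m,r+1}],\qquad k_{-m,r}=\theta(k_{m,r}). \]
Then $k_{m,r}$ lies in $\A_{m\delta}$ and has degree $r-1$. We have $\{v^2,zv^r\}=-2zv^{r+1}$ and $\{z,z^mv^{r+1}\}=(r+1)z^{m+1}v^r$, so $\pi\omega(k_{\pm m,r})$ is a non-zero multiple of $z^{\pm m}v^r$. Together with Proposition \ref{p:cartan}, this shows that
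\begin{equation}\label{e:basis}
\text{the elements }\omega(k_{m,r}),\ m\in\Z,\ r\ge0,\text{ form a basis of }\fz .
\end{equation}

\section{PBW Theorem for the Doubled CoHA}\label{s:pbw}

Put $w_{m,r}=\sigma k_{m,r}$. It lies in $Y^+$, $Y^0$ or $Y^-$ according to the sign of $m$. Lift a basis of $\fs$ to elements $y_b\in Y$, using iterated commutators of the $e_{i,r}$, their images under $\theta$, and the $h_{i,r}$ with $i\neq0$. Fix any total order on the indices $b$ and $(m,r)$. By \eqref{e:basis}, the ordered monomials in the $y_b$ and $w_{m,r}$ form an $R$-basis of $Y$.

\begin{lemma}\label{l:centre}
If $\sigma=0$ in a commutative $R$-algebra $R'$, the centre of $Y\otimes_RR'$ is the polynomial algebra $R'[w_{m,r}]$. Moreover, with $w^{\mathbf a}$ running over ordered monomials,
\begin{equation}\label{e:L}
\fL\subset Y+\sum R\,w^{\mathbf a}k_{m,r}.
\end{equation}
\end{lemma}

\begin{proof}
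The $w_{m,r}$ are central because $[w_{m,r},Y]\subset\sigma Y$. From any central element subtract the terms which involve no $y_b$. If something remains, its leading term is central in $\bU(\ft)\otimes R'$ and does not lie in $\Sym\fz\otimes R'$. This contradicts Lemma \ref{l:inv}.

For $k\in\fL$, take $R'=R/(\sigma)$ to write $\sigma k=\sigma y+\sum c_{\mathbf a}w^{\mathbf a}$ with $y\in Y$. Applying $\epsilon$ shows that $\sigma$ divides the constant term $c_{0}$, which gives \eqref{e:L}.
\end{proof}

\begin{prop}\label{p:pbw}
The ordered monomials in the $y_b$ and $k_{m,r}$ form an $R$-basis of the algebra $\bY'$ generated by $\fL$.
\end{prop}

\begin{proof}
They are independent, since up to powers of $\sigma$ they form a basis of $Y$. Let $F_p$ be the span of the products of elements of $Y$ and of at most $p$ elements of $\fL$. We show by induction that $F_p$ lies in the span of the ordered monomials. This is clear for $F_0=Y$.

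Let $p\ge1$. By \eqref{e:L} and $[\fL,Y]\subset Y$, the module $F_p/F_{p-1}$ is spanned by basis elements of $Y$ followed by $p$ of the $k_{m,r}$. Such a product is $\sigma^q$ times a word in which the $y_b$ are in order and $p+q$ of the $k_{m,r}$ occur. Exchanging one of these with an adjacent letter changes the product by $\sigma^q$ times an element of $F_{p+q-1}$. As $\sigma\fL\subset Y$, this error lies in $F_{p-1}$. So the word can be put in order modulo $F_{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Order the generators so that negative weights come first and positive weights last. The monomials in the generators of positive weight lie in $\A$. By Theorem \ref{t:coha}(2), their $R$-span has the same finite dimension as $\A$ in each weight and degree. So they span $\A$. Proposition \ref{p:pbw} now gives $\bY'=\theta(\A)\otimes\bY^0\otimes\A$, and in particular $\bY\subset\bY'$.

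For the converse, note that $\omega([K,k_{-1,r}])$ is a non-zero multiple of $z\,d(z^{-1}v^r)=-v^rdz/z\in\fz$. So \eqref{e:basis}, and with it \eqref{e:L}, remains true when each $k_{0,r}$ is replaced by $[K,k_{-1,r}]$. Hence $\fL\subset\bY$ and $\bY=\bY'$.

It remains to find $\bY/\m\bY$. By Proposition \ref{p:pbw}, the image of $Y$ in it is $\bU(\ft)/(\fz)=\bU(\fs)$. Let $k$ be Hamiltonian with symbol zero. By \eqref{e:L}, its image is $\bar y+\sum c_{m,r}k_{m,r}$ with $\bar y\in\bU(\fs)$ and $c_{m,r}\in\C$. Here $\sum c_{m,r}\omega(k_{m,r})$ is the linear part of $\omega(k)=0$, so the $c_{m,r}$ vanish. As $\partial_k=0$, the element $\bar y$ is central in $\bU(\fs)$. It is therefore a scalar, and it is zero since $\epsilon(k)=0$.

So the image of a Hamiltonian element in $\bY/\m\bY$ depends only on its symbol. The symbols of the $y_b$ and $k_{m,r}$ form a basis of $\g$. We obtain a homomorphism $\bU(\g)\to\bY/\m\bY$ which takes a PBW basis to a basis.
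\end{proof}

\section{The Critical Level and Pseudo-differential Opers}\label{s:ff}

In Sections \ref{s:ff}--\ref{s:steinberg} the quiver is cyclic.

\subsection{The shuffle algebra in weight $\delta$}
Put
\[ a_i=x_i-x_{i+1}-t_1,\qquad b_i=x_i-x_{i+1}+t_2,\qquad \Theta=\prod_ib_i . \]
A \emph{word} is a product of elements $e_i[g_i]$ in which each vertex occurs once. The shuffle embedding of \cite{Jin24} is an injective map $\iota\colon\A_\delta\to R[x_i\mid i\in I]$ under which $c_1(\mathcal V_i)$ acts as $x_i$. It sends a word to $\prod g_i(x_i)$ times one factor for each $i$. This factor is $a_i$ if $i$ stands to the left of $i+1$, and $b_i$ otherwise. It is also proved in \cite{Jin24} that $\iota(K)\in\C^*\hbar^{n-1}$.

For a polynomial $F$, define $\sK^+[F]\in\A_\delta$ by $\iota(\sK^+[F])=\hbar^{n-1}F$, and put $\sK^-[F]=\theta(\sK^+[F])$. The forms $2x_i-x_{i-1}-x_{i+1}$ generate the ideal of the diagonal $x_0=\dots=x_{n-1}$. So \eqref{e:hK} gives
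\begin{equation}\label{e:diag}
\sK^\pm[F]\in Y\quad\text{if $F$ vanishes on the diagonal.}
\end{equation}
Since $k_{\pm1,r}$ is a non-zero multiple of $\sK^\pm[(\sum x_i)^r]$, every $\sK^\pm[F]$ lies in $\fL$.

Let $\langle-\rangle\colon Y[\sigma^{-1}]\to Y^0[\sigma^{-1}]$ be the projection $\epsilon\otimes\mathrm{id}\otimes\epsilon$ given by the triangular decomposition.

\begin{lemma}\label{l:res}
For a word $y'$ and for $y\in\A_\delta$,
\[ \langle y'\,\theta(y)\rangle=\hbar^{-n}\Res\frac{\iota(y')\,\iota(y)\prod_iH_i(x_i)}{\prod_ia_ib_i}. \]
The residue is taken in all variables, and $|x_i|\gg|x_j|$ whenever $i$ stands to the right of $j$ in $y'$.
\end{lemma}

\begin{proof}
By linearity we may assume that $y$ is a word. The rightmost letter $e_i[g]$ of $y'$ commutes with $f_j$ for $j\ne i$, and $[e_i[g],f_i[g']]=\hbar^{-1}\Res\,(gg'H_i)(x_i)$. Move $H_i(x_i)$ to the right end using \eqref{e:conj}. This gives a factor $b_i/a_i$ if $i+1$ precedes $i$ in $y$, and a factor $a_{i-1}/b_{i-1}$ if $i-1$ precedes $i$ in $y$.

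In every case the two edges at $i$ contribute their factors in $\iota(y)$, divided by $a_i$ and $b_{i-1}$ respectively. Their factors in $\iota(y')$ are $b_i$ and $a_{i-1}$, so this agrees with the formula. Repeat with the remaining letters and edges.
\end{proof}

\subsection{Poisson brackets in the centre}
By Lemma \ref{l:centre}, $Z=Z^-\otimes Z^0\otimes Z^+$, where the factors are the intersections of $Z$ with $Y^-_\crit$, $Y^0_\crit$ and $Y^+_\crit$. The algebra $Z^0$ is freely generated by the coefficients of $\Psi(u)$.

For $g\in\C[x]$, let $w^\pm[g]\in Z^\pm$ be the class of $n\sigma\sK^\pm[F]$, where $F$ restricts to $g$ on the diagonal at the critical level. It does not depend on $F$, by \eqref{e:diag}. By the definition of the $k_{m,r}$, these classes generate $Z^\pm$ as a Poisson algebra. At the critical level
\[ \kappa(s)=\frac1{s-1}-\frac2s+\frac1{s+1}. \]

\begin{prop}
In $Z$ we have
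\begin{equation}\label{e:rel}
\begin{gathered}
\{\Psi(u),\Psi(u')\}=0,\qquad \{\log\Psi(u),w^\pm[g]\}=\pm w^\pm[\kappa(u-x)g],\\
\{w^+[g],w^-[g']\}=-\Res\,(gg'\Psi).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The first relation is clear, and the second follows from \eqref{e:kappa}. For the third, choose polynomials $G,G'$ over $\C$ which restrict to $g,g'$. The bracket is the class of $n\sigma[\sK^+[\Theta G],\sK^-[G']]$. This commutator lies in $\sum_{\beta<\delta}Y^-_{-\beta}Y^0Y^+_\beta$, and its class lies in $Z^-Z^0Z^+$. So only the term $\beta=0$ survives, and the bracket is the class of $n\sigma\langle\sK^+[\Theta G]\,\sK^-[G']\rangle$.

The word $e_{k,0}e_{k-1,0}\cdots e_{k+1,0}$ has image $a_k\Theta/b_k$, and $\sum_ka_k=-nt_1$. Hence Lemma \ref{l:res} gives
\[ -nt_1\langle\sK^+[\Theta G]\,\sK^-[G']\rangle=\hbar^{n-2}\sum_k\ \underset{|x_{k+1}|\gg\dots\gg|x_{k+n}|}{\Res}\ \frac{GG'\prod_iH_i(x_i)}{\prod_{i\ne k}a_i}. \]
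At the critical level $a_i=x_i-x_{i+1}$. A monomial $\prod x_i^{m_i}$ of the numerator contributes $1$ to the $k$-th residue if $\sum m_i=-1$ and $m_{k+1}+\dots+m_{k+j}\ge0$ for all $j<n$. Otherwise it contributes $0$. By the cycle lemma, exactly one rotation of a sequence of integers with sum $-1$ has non-negative proper partial sums: the one which starts after the first minimum of the partial sums. So the right side equals $\Res\,(gg'\Psi)$.
\end{proof}

\subsection{A recognition lemma}
Call a graded Poisson algebra $B$ \emph{contragredient} if it has the following properties.
\begin{enumerate}
\item[(a)] $B=B^-\otimes B^0\otimes B^+$, where $B^0$ is freely generated by the coefficients of a series $\Psi(u)=1+O(u^{-1})$, and $B^\pm$ is the Poisson subalgebra generated by elements $w^\pm[g]$ of weight $\pm1$, linear in $g$.
\item[(b)] The relations \eqref{e:rel} hold.
\item[(c)] An element of $B^\pm$ of non-zero weight which Poisson commutes with all $w^\mp[g]$ is zero.
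\end{enumerate}

\begin{lemma}\label{l:rec}
Any two contragredient Poisson algebras $B,B'$ are isomorphic, by a map which matches the generators.
\end{lemma}

\begin{proof}
Let $\tilde B$ be the Poisson algebra with these generators and the relations \eqref{e:rel}, and define $\tilde B^0,\tilde B^\pm$ as in (a). By the Leibniz and Jacobi identities, $\tilde B^0\tilde B^\pm$ is a Poisson subalgebra which contains $\{w^\mp[g],\tilde B^\pm\}$. Consequently $\tilde B=\tilde B^-\tilde B^0\tilde B^+$. By (a), it suffices to show that $\tilde B^\pm$ has the same kernel in $B$ and in $B'$.

We treat $\tilde B^+$, by induction on the weight. Let $y$ have weight $m>0$ and vanish in $B$. Write $\{w^-[g],y\}=\sum p_jy_j$, with distinct monomials $p_j\in\tilde B^0$ and with $y_j\in\tilde B^+$ of weight $m-1$. By (a) the $y_j$ vanish in $B$, hence in $B'$. By (c), $y$ vanishes in $B'$. The roles of $B$ and $B'$ are symmetric.
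\end{proof}

\begin{prop}\label{p:Zcontra}
The Poisson algebra $Z$ is contragredient.
\end{prop}

\begin{proof}
Only (c) remains, and by symmetry we treat $Z^+$. Let $y\in Z^+$ be a non-zero element of positive weight which is killed by every $\ad k_{-1,r}$. Its leading term $p\in\Sym\fz$ is killed by every $\xi_{z^{-1}v^r}$. By Lemma \ref{l:inv}(1), the graded subspace $\fz_p$, whose weights are positive, is stable under these vector fields. They lower the weight, so they kill a non-zero $\omega\in\fz_p$ of lowest weight. Then $\pi(\omega)$ Poisson commutes with $z^{-1}$ and $z^{-1}v$, so it is constant. This contradicts the positivity of its weight.
\end{proof}

\subsection{Brackets of Gauss coordinates}

\begin{prop}\label{p:Opcontra}
The algebra $\cO(\Op)$ is closed under \eqref{e:agd} and is contragredient, with $\Psi(u)=L^0(u)/L^0(u+1)$. Its cotangent Lie algebra at $L=1$ is $\Winf$.
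\end{prop}

\begin{proof}
Let $B^-,B^0,B^+$ be the algebras of polynomial functions of $L^-,L^0,L^+$, and give a coefficient of $z^m$ weight $m$. Put $\psi(u)=L^0(u)/L^0(u+1)$. The coefficients of $\log\psi$ are related to $\lambda$ and the coefficients of $\log(u^{-\lambda}L^0(u))$ by an invertible triangular matrix. So they freely generate $B^0$.

\emph{Differentials.} For a variation of $L$ we have
\[ L^+(L^{-1}\dot L)(L^+)^{-1}=(L^0)^{-1}(L^-)^{-1}\dot L^-L^0+(L^0)^{-1}\dot L^0+\dot L^+(L^+)^{-1}. \]
The three terms involve negative, zero and positive powers of $z$. So for $F\in\cO(\Op)$ there is a symbol $X_F$, with finitely many powers of $z$ and with coefficients in $\cO(\Op)$, such that
\[ dF\,L=(L^+)^{-1}X_FL^+,\qquad L\,dF=L^-X'_F(L^-)^{-1},\qquad X'_F=L^0X_F(L^0)^{-1}. \]
The powers of $z$ are bounded below in the first expression and above in the second. Thus both traces in \eqref{e:agd} are finite sums, and $\cO(\Op)$ is closed under the bracket. For $F\in B^+$ we can take $X_F$ with only negative powers of $z$ and with coefficients in $B^+$. For two such functions the first trace vanishes, so $B^+$ is a Poisson subalgebra. Likewise so is $B^-$.

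\emph{Relations.} Write $L^+=1+z\,\ell^+(D)+\cdots$ and $L^-=1+\ell^-(D)z^{-1}+\cdots$, and put $\ell^0=\log(D^{-\lambda}L^0)$. Let $W^\bullet[g]=\Res\,(g\ell^\bullet)$. For $W^+[g]$, $W^0[g]$ and $W^-[g]$ the pairs $(X_F,X'_F)$ are
\[ (gz^{-1},\ g\psi z^{-1}),\qquad(g,\ g),\qquad(zg\psi,\ zg), \]
where $g$ and $\psi$ are evaluated at $D$. Only total $z$-degree zero contributes to a trace, and differential operators have trace zero. So the $W^0[g]$ commute, and
\begin{align*}
\{W^+[g],W^-[g']\}&=-\Tr(gz^{-1}\cdot zg'\psi)=-\Res\,(gg'\psi),\\
\{W^0[g'],W^+[g]\}&=-\Tr(g'[gz^{-1},z\ell^+])=W^+[(g'(x+1)-g'(x))g],\\
\{W^0[g'],W^-[g]\}&=\Tr(g'[\ell^-z^{-1},zg])=-W^-[(g'(x+1)-g'(x))g].
\end{align*}
The function $\lambda$ is a Casimir. Taking $g'=(u-x)^{-1}-(u+1-x)^{-1}$ gives \eqref{e:rel}, with $w^\pm=W^\pm$.

\emph{Linearization.} The bracket vanishes at $L=1$. The cotangent space there is spanned by $\lambda$ and by the differential operators, paired with $\dot L$ by the trace. Let $M$ be a tangent vector, that is, $\lambda\log D$ plus a symbol of negative order. To first order in $M$, the bracket of functions with differentials $X$ and $X'$ is $\Tr(X[M,X'])$. So, as in \cite{KZ95}, the map $X\mapsto -X$ identifies the cotangent Lie algebra with $\Winf$.

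Since $[z,z^mg(D)]=z^{m+1}(g(D)-g(D+1))$, the operators with positive powers of $z$ are generated by $z\C[D]$. The same holds for negative powers. By induction on the weight, the $W^\pm[g]$ generate the Poisson algebra $B^\pm$. This is (a).

For (c), take the lowest order term at $L=1$ of a counterexample, and apply Lemma \ref{l:inv}(1) as in Proposition \ref{p:Zcontra}. We get a non-zero operator $z^mg(D)$, with $m\ne0$, which commutes with all of $z\C[D]$ or with all of $z^{-1}\C[D]$. It then commutes with $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
The isomorphism comes from Lemma \ref{l:rec} and Propositions \ref{p:Zcontra} and \ref{p:Opcontra}. It takes the ideal $Z_+=(w_{m,r})$ to the ideal of $L=1$. Comparing the bases of $Y$ and $\bY$ gives $\fu=Y_\crit/Z_+Y_\crit$.
\end{proof}

\section{The Frobenius Map}\label{s:frob}

Let $\bar\fL$ be the image of $\fL$ in $\bY_\crit$. By \eqref{e:L} and Proposition \ref{p:pbw},
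\[ \bar\fL=\fu\oplus\bigoplus_{m,r}\C\,k_{m,r}. \]
It is a Lie algebra with $\fu$ as an ideal.

\begin{prop}\label{p:w}
There is an isomorphism of Lie algebras $\bar\fL/\fu\simeq\Winf$.
\end{prop}

\begin{proof}
The map $k\mapsto n\sigma k$ is a Lie algebra homomorphism $\fL\to Z_+/Z_+^2$. Expand $k$ as in \eqref{e:L}. Both this map and $\fL\to\bar\fL/\fu$ see only the terms with $\mathbf a=0$, and both take the $k_{m,r}$ to a basis. So they are surjective and have the same kernel. Finally $Z_+/Z_+^2\simeq\Winf$, by Theorem \ref{D}(1) and Proposition \ref{p:Opcontra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $E$ be the quotient of $\bU(\bar\fL)$ by the relations which make $\fu\to E$ a homomorphism of unital algebras. It is spanned by $\fu$ times the ordered monomials in the $k_{m,r}$. By Proposition \ref{p:pbw}, with the $y_b$ ordered first, $E\to\bY_\crit$ is an isomorphism.

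Write $\bar k\in\Winf$ for the image of $k\in\bar\fL$. The Lie algebra homomorphism
\begin{equation}\label{e:rho}
\rho(k)=k\otimes1+1\otimes\bar k
\end{equation}
restricts to an algebra homomorphism on $\fu$, so it extends to $E=\bY_\crit$. Put $\mathrm{Fr}=(\epsilon\otimes\mathrm{id})\rho$. It kills the basis monomials which involve some $y_b$, and takes the others to a PBW basis of $\bU(\Winf)$. The ideal generated by the $e_{i,r}$ and $f_{i,r}$ is killed by $\mathrm{Fr}$ and contains every $y_b$. So it is the kernel.
\end{proof}

\section{Application: Simple Modules at the Critical Level}\label{s:steinberg}

Let $\chi_P$ be the character \eqref{e:hw}. The module $V(P)$ is the quotient of the Verma module with highest weight vector $|P\rangle$ by the radical of the symmetric form $(y|P\rangle,y'|P\rangle)=\chi_P\langle\theta(y)y'\rangle$. Write $V(P)_\beta$ for its part of weight $-\beta$.

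\begin{prop}\label{p:null}
Suppose that the $P_i$ are polynomials. For every vertex $k$ and every polynomial $G$,
\[ \sK^-[\Theta\,P_k(x_k)\,G]\,|P\rangle=0\quad\text{in }V(P). \]
\end{prop}

\begin{proof}
Put $F=\Theta P_k(x_k)G$. We must show that $\chi_P\langle y\,\sK^-[F]\rangle=0$ for all $y\in\A_\delta$. Keep $t_2=1$, and deform the character by
\[ H_i(u)\mapsto P_{i+1}(u-t_1)/P_i(u). \]
Then $\log\Psi(u)\mapsto-t_1\sum P_i'/P_i+O(t_1^2)$. So this character of $\bY^0$ is regular at $t_1=0$, where it equals $\chi_P$. It is therefore enough to prove the vanishing for small $t_1\neq0$, and then we may assume that $y$ is a word.

By Lemma \ref{l:res}, we must show that
\[ \oint G_1(x)\,P_k(x_k)\prod_i\frac{P_{i+1}(x_i-t_1)}{P_i(x_i)}\prod_{i\in S}\frac1{x_i-x_{i+1}-t_1}\,dx=0. \]
Here $G_1$ is a polynomial, the contours are large circles with well separated radii, and $S$ is the set of $i$ with $|x_i|\gg|x_{i+1}|$. As $S\neq I$, there is a vertex $l\notin S$ with $k,k+1,\dots,l-1\in S$.

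If $k\ne l$, the only pole in $x_k$ inside its contour is at $x_k=x_{k+1}+t_1$. The residue contains the factor $P_{k+1}(x_{k+1})$, which cancels the denominator of $x_{k+1}$. We integrate over $x_{k+1},\dots,x_{l-1}$ in the same way. If $k-1\in S$, the pole which involves $x_{k-1}$ stays outside the contours, since their radii decrease. In the end the integrand has no pole in $x_l$ inside its contour, so the integral vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
\emph{Simplicity over $\fu$.} Since the $P_k$ have no common root, any polynomial in one variable has the form $\sum g_kP_k$. At the critical level $\Theta$ restricts to $1$ on the diagonal. So Proposition \ref{p:null} and \eqref{e:diag} give $k_{-1,r}|P\rangle\in\fu|P\rangle$. The elements $k_{\pm1,r}$ normalize $\fu$, and with $\fu$ they generate $\bY_\crit$. Hence $\fu|P\rangle$ is a submodule, and $V(P)=\fu|P\rangle$.

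Let $M$ be any vector space, and take a non-zero element $\sum\eta_j\otimes m_j$ of $V(P)\otimes M$, with the $m_j$ independent. Choose $\beta$ maximal such that some $\eta_j$ has a non-zero component in $V(P)_\beta$. The form is non-degenerate and $V(P)=\fu|P\rangle$, so some $y\in\fu$ of weight $\beta$ does not kill this component. By maximality, $y$ kills the components of all other weights. So $y$ takes our element to $|P\rangle\otimes m$ with $m\ne0$. Thus every non-zero $\fu$-submodule of $V(P)\otimes M$ contains $V(P)\otimes m$ for some $m\neq0$. For $M=\C$, this says that $V(P)$ is simple over $\fu$.

\emph{Tensor products.} Let $M=V_{\mathcal W}(q)$, and let $N\subset V(P)\otimes M$ be a non-zero $\bY_\crit$-submodule. The space of $m$ with $V(P)\otimes m\subset N$ is non-zero, and by \eqref{e:rho} it is stable under $\Winf$. So $N$ is everything. By \eqref{e:hw} and \eqref{e:rho}, the tensor product of the two highest weight vectors is a highest weight vector of weight $qP$.

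\emph{Weight spaces.} Let $P$ be restricted and $V=V(P)$. We use an induction as in \cite{Her05} to show that each $V_\beta$ has three properties: it is finite-dimensional, the $H_i(u)$ act on it by rational functions, and some non-zero polynomial $g_\beta$ satisfies $f_j[g_\beta g]V_\beta=0$ for all $j$ and $g$.

The first two are clear for $\beta=0$. For $\beta>0$ they follow from the induction hypothesis, \eqref{e:conj} and $V_\beta=\sum_{j,g} f_j[g]V_{\beta-\alpha_j}$. For the third, let $g_\beta$ be a common multiple of the $g_{\beta-\alpha_i}$ and of the denominators of the $H_i(u)$ on $V_\beta$. Then every $e_{i,r}$ kills $f_j[g_\beta g]V_\beta$. This space is therefore zero, because $V$ is simple over $\fu$.

Conversely, suppose that a simple highest weight module has finite-dimensional weight spaces. For each $i$, some $f_i[g]$ with $g\neq0$ kills the highest weight vector. Applying the $e_{i,r}$ shows that $g(u)H_i(u)$ acts on this vector by a polynomial. So the highest weight has rational ratios, and it equals $qP$ with $P$ restricted. Finally, $V(P)\otimes V_{\mathcal W}(q)$ has finite-dimensional weight spaces exactly when $V_{\mathcal W}(q)$ does.
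\end{proof}

\section{Application: The Algebras of Gaiotto--Rap\v{c}\'ak--Zhou}\label{s:grz}

We return to an affine quiver of any type.

\begin{proof}[Proof of Theorem \ref{B}]
Fix $i\in\{1,2\}$. The algebras $Y'/t_iY'$ and $\bY/t_i\bY$ are free over $R'=R[\bc]/(t_i)$. Filter them by the powers of the ideal $(\m,\bc)$. The filtrations are separated, and both associated graded algebras are $\bU(\po\ltimes\fs)\otimes R'$.

Let $y\in Y'$ have non-zero weight and satisfy $[y,Y]\subset t_iY'$. Then $y\in t_iY'$, for otherwise its leading term in $Y'/t_iY'$ would centralize $\fs$, against Lemma \ref{l:inv}(2). Now let $k=k_{\pm1,r}$. This remark, applied to $\sigma k$ with $i=1$, gives $t_2k\in Y'$. Applied to $t_2k$ with $i=2$, it gives $k\in Y'$. Hence $\bY\subset Y'$.

The inclusion induces a weight-graded endomorphism $\phi$ of $\bU(\po\ltimes\fs)$ which is the identity on $\fs$. If $f\in\po$ has non-zero weight, then $\phi(f)-f$ centralizes $\fs$, so it vanishes. Such elements generate $\po$, so $\phi$ is the identity. Thus $\bY/t_i\bY\to Y'/t_iY'$ is bijective on associated graded algebras, and hence injective. In other words, if $y\in Y'$ and $t_iy\in\bY$, then $y\in\bY$. Since $Y'\subset\bY[\sigma^{-1}]$, we conclude that $Y'=\bY$.
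\end{proof}

The algebra $\mathsf Y^{(n)}$ is defined over $\C[\epsilon_1,\epsilon_2]$, and one sets $\epsilon_3=-n\epsilon_1-\epsilon_2$. It has generators $\mathsf T_{a,b}(X)$ and $\mathsf t_{a,b}$, which deform currents and Hamiltonians, and a central generator $\mathsf c$. The parameters are matched with ours by $\epsilon_1=\hbar$ and $\{\epsilon_2,\epsilon_3\}=\{-nt_1,-nt_2\}$. We use the following results.

\begin{thm}[{\cite[\S\S6, 7, 9]{GRZ23}}]\label{t:grz}
Let $n\ge3$.
\begin{enumerate}
\item The algebra $\mathsf Y^{(n)}$ is free over $\C[\epsilon_1,\epsilon_2,\mathsf c]$, and $\mathsf Y^{(n)}/(\epsilon_1,\epsilon_2,\mathsf c)\simeq\bU(\po\ltimes\fs)$.
\item There is a weight-graded embedding $Y\to\mathsf Y^{(n)}$ which becomes an isomorphism after inverting $\epsilon_2\epsilon_3$. It sends $\sum_ih_{i,0}$ to a non-zero scalar multiple of $\epsilon_2\epsilon_3\mathsf c$, and modulo $(\epsilon_1,\epsilon_2,\mathsf c)$ it sends the generators of $Y$ to the corresponding currents.
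\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{C}]
We have $\epsilon_2\epsilon_3=n^2\sigma$. By Theorem \ref{t:grz}, $Y\subset\mathsf Y^{(n)}\subset Y[\sigma^{-1}]$, and $\mathsf c$ is a non-zero scalar multiple of $\bc$. So $\mathsf Y^{(n)}$ satisfies the hypotheses of Theorem \ref{B}, and $\mathsf Y^{(n)}=\bY$ inside $Y[\sigma^{-1}]$.
\end{proof}

\end{document}
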